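\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb,slashed,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\les{\lesssim}
\def\Lb{{\underline{L}}}
\def\alphab{\underline{\alpha}}
\def\Fc{{\mathring{F}}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\H{\mathcal{H}}
\def\K{\mathcal{K}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Curl}{curl}
\newcommand{\nm}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Peeling for MKG]{A short proof of peeling for the Maxwell-Klein-Gordon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang and Yu obtained peeling estimates for massless Maxwell-Klein-Gordon fields on $\mathbb{R}^{3+1}$ with large data and arbitrary charge. We give a short gauge independent proof under the same hypotheses. It uses the conformal inversion, the ordinary energy identity and Kirchhoff's formula, and it commutes only with translations. Two of the stated estimates need a correction inside the light cone: they hold if and only if $t^2\phi(t,0)\to0$, and this fails for some small compactly supported data. We prove these two with the necessary extra term, and all the others as stated.
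\end{abstract}
\maketitle

The massless Maxwell-Klein-Gordon (MKG) equations couple a charged scalar field to the electromagnetic field it generates. Large solutions exist for all time and decay, with a different rate for each null component. The purpose of this paper is to derive these rates by an elementary argument.

\bigskip

Let $m$ be the Minkowski metric, of signature $(-,+,+,+)$. Given a real $1$-form $A$, set $F=dA$ and $D_\mu=\partial_\mu+iA_\mu$, so that $[D_\mu,D_\nu]=iF_{\mu\nu}$. The equations for $A$ and a complex function $\phi$ are
\begin{equation}\tag{MKG}\label{MKG}
\partial^\mu F_{\mu\nu}=-J_\nu,\qquad \Box_A\phi:=D^\mu D_\mu\phi=0,\qquad\text{where } J_\nu=\Im(\phi\,\overline{D_\nu\phi}).
\end{equation}
They are invariant under $(A,\phi)\mapsto(A-d\chi,e^{i\chi}\phi)$. The electric field $E_i=F_{0i}$ obeys $\Div E=J_0$. Unless the conserved charge $q_0=\frac1{4\pi}\int J_0\,dx$ vanishes, $E$ therefore decays no faster than $|x|^{-2}$. This is the scale invariant rate, and it is the main obstacle to proving decay.

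\bigskip

Global existence is due to Eardley-Moncrief \cite{EM1,EM2}, and to Klainerman-Machedon \cite{KM} for data of finite energy. The conformal method of Choquet-Bruhat and Christodoulou \cite{CBC} gives decay when the charge is zero; see Taujanskas \cite{Ta} for large data. Small data with charge were treated by Lindblad-Sterbenz \cite{LS}, following a proposal of Shu \cite{Shu}, and again by Bieri-Miao-Shahshahani \cite{BMS}.

\medskip

For large data with charge, Petrescu \cite{Pe} dealt with fields that are electrostatic outside a ball, and Yang \cite{Ya} proved decay of the energy flux. The peeling estimates that concern us are those of Yang-Yu \cite{YY}. Later Wei-Yang-Yu \cite{WYY} obtained weaker rates for more slowly decaying data; near spatial infinity they rely on the argument of \cite{YY}. That argument is the longest part of \cite{YY}. We replace it with a single linear inequality, applied five times.

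\section{Introduction to the main result}

We use the following notation.
\begin{itemize}
\item $r=|x|$, $u=\frac12(t-r)$, $v=\frac12(t+r)$, $u_+=1+|u|$ and $v_+=1+|v|$.
\item $L=\partial_t+\partial_r$, $\Lb=\partial_t-\partial_r$, and $e_1,e_2$ is an orthonormal frame on the spheres of constant $t$ and $r$. We write $\slashed D=(D_{e_1},D_{e_2})$.
\item $D^k$ and $\nabla^k$ are the arrays of all Cartesian space-time derivatives of order $k$, while $D_x^k$ and $\nabla_x^k$ contain only spatial ones. Arrays are measured in the Euclidean norm.
\end{itemize}
The null components of a $2$-form $G$ are
\[
\alpha(G)_a=G(L,e_a),\quad \alphab(G)_a=G(\Lb,e_a),\quad \rho(G)=\tfrac12G(\Lb,L),\quad \sigma(G)=G(e_1,e_2).
\]

\subsection{The main theorem}
The data at $t=0$ are $\phi_0=\phi$, $\phi_1=D_0\phi$ and the electric and magnetic fields $E,B\in H^2_{\rm loc}$. They are \emph{admissible} if $\Div E=\Im(\phi_0\overline{\phi_1})$ and $\Div B=0$. As in \cite{YY}, we single out the first three multipoles of the charge distribution:
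\[
V(x)=\pm\frac1{4\pi}\int_{\mathbb{R}^3}\Big(\frac1r+\frac{x\cdot y}{r^3}+\frac{3(x\cdot y)^2-r^2|y|^2}{2r^5}\Big)\Im(\phi_0\overline{\phi_1})(y)\,dy,\qquad F[q_0]=dt\wedge dV.
\]
Gauss's law calls for the lower sign and \cite{YY} prints the upper one; our proof covers both. The form $F[q_0]$ solves the free Maxwell equations in $\{r>0\}$. Put
\[
\Fc=F-F[q_0]\one_{\{r\geq1+t\}}.
\]
Fix $\delta>0$ (this is $8\varepsilon_0$ in \cite{YY}), and assume that
\begin{equation}\label{data}
\begin{split}
C_0:=\int_{\mathbb{R}^3}r^{4+\delta}|\phi_0|^2dx+\sum_{k\leq2}\int_{\mathbb{R}^3}(1+r)^{2k+6+\delta}\Big(&|D_x^{k+1}\phi_0|^2+|D_x^k\phi_1|^2+|\nabla_x^kB|^2\\
&+|\nabla_x^k(E-\one_{\{r\geq1\}}\nabla_xV)|^2\Big)dx
\end{split}
\end{equation}
is finite. Derivatives of the truncated field are taken off the unit sphere. We write $N=\sqrt{C_0}$.

\begin{theorem}[\bf Main result]\label{main}
Admissible data with $C_0<\infty$ give rise to a global solution of \eqref{MKG}. For $t\geq0$ it satisfies
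\begin{equation}\label{peel1}
\begin{aligned}
|\phi|&\leq CNu_+^{-1}v_+^{-1},& |\alpha(\Fc)|&\leq CNu_+^{-1}v_+^{-3},\\
|\rho(\Fc)|+|\sigma(\Fc)|+|\slashed D\phi|&\leq CNu_+^{-2}v_+^{-2},& |\alphab(\Fc)|&\leq CNu_+^{-3}v_+^{-1}.
\end{aligned}
\end{equation}
The limit $\kappa=\lim_{t\to\infty}t^2|\phi(t,0)|$ exists and is at most $CN$, and
\begin{equation}\label{peel2}
\begin{split}
|D_L(r\phi)|&\leq CNu_+^{-1}v_+^{-2}+C\kappa\one_{\{t>r\}}v_+^{-2},\\
|D_\Lb\phi|&\leq CNu_+^{-3}v_+^{-1}+C\kappa\one_{\{t>r\}}u_+^{-2}v_+^{-1}.
\end{split}
\end{equation}
The constant $C$ depends only on $\delta$ and on an upper bound for $C_0$.
\end{theorem}

The main theorem of \cite{YY}, as printed in the arXiv version, consists of \eqref{peel1} and of \eqref{peel2} \emph{without} the terms containing $\kappa$. In that form it is false, because of the next result.

\begin{proposition}\label{tail}
There are smooth, compactly supported, admissible data with $F[q_0]=0$ and $C_0$ arbitrarily small for which $\kappa>0$.
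\end{proposition}

\begin{remark}
On the axis $D_L(r\phi)=\phi$, so the bound $|D_L(r\phi)|\leq Cu_+^{-1}v_+^{-2}$ forces $\kappa=0$. So does the bound $|D_\Lb\phi|\leq Cu_+^{-3}v_+^{-1}$: approaching the axis from opposite directions gives $D_0\phi(t,0)=O(t^{-4})$, and hence $\phi(t,0)=O(t^{-3})$. Thus Theorem \ref{main} yields the printed statement for every solution for which that statement is true. The last step of \cite{YY} controls the derivatives of $\Lambda\phi$, where $\Lambda$ is a conformal factor. The terms with $\kappa$ appear when the derivative falls on $\Lambda$.
\end{remark}

\begin{remark}
In a region $\{r-t\geq R\}$ the proof gains a further factor $u_+^{-(1+\delta)/2}$ in all the estimates. This is the full decay of the data, with no loss due to the charge.
\end{remark}

\subsection{An outline of the proof}
\begin{itemize}
\item[Step 1] We invert the exterior of the light cone. Spatial infinity goes to the origin and null infinity to the cone $\{t=r\}$. Peeling then amounts to the boundedness of Cartesian components, and the charge remains a Coulomb field of size $r^{-2}$. We absorb it by inserting the bounded factor $e^{-Kt/r}$, with $K$ large, into the energy identity. The commuted equations are triangular, so five uses of this inequality suffice.

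\smallskip
\item[Step 2] We prove an a priori bound for large solutions in a finite backward cone. Hardy's inequality on light cones makes it a linear Gronwall argument.

\smallskip
\item[Step 3] A second inversion turns the future of a hyperboloid into a finite backward cone, where Step 2 applies. Fubini's theorem selects the hyperboloid, so no energy identity on it is needed.
\end{itemize}
In particular we need no weighted commutators, no $r^p$-weighted hierarchy, no null decomposition of the equations and no bootstrap assumption on the current. From the literature on \eqref{MKG} we use only its conformal invariance and the qualitative existence of the solution.

\subsection{Further discussions}
The division into two regions, the subtraction of three multipoles and the inversion of the interior are taken from \cite{YY}. It is also remarked there that commuting with the Morawetz field corresponds to commuting with $\partial_t$ after an inversion; Step 1 takes this remark literally. Our bounded weight is a ghost weight in the sense of Alinhac \cite{Al}. In the scattering problem, Dai-Mei-Wei-Yang \cite{DMWY} absorb a large charge with a related weight, a high power of $v/|u|$.

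Step 2 is a version of the Eardley-Moncrief estimate \cite{EM2}, which was localized in \cite{GK,Ta} and carried to curved backgrounds in \cite{CS}. The use of Kirchhoff's formula together with the energy flux is theirs. We apply that formula to $F$ alone, which avoids the Cronstr\"om gauge and any covariant parametrix. The link between a $t^{-2}$ tail and the limit of $r^2L(r\phi)$ is known for linear waves \cite{AAG}; see \cite{LO} for tails produced by nonlinear terms.

\section{Preparations}

Unless stated otherwise, the constants in $\les$ and $\approx$ depend only on $\delta$ and on an upper bound for $N$. Thus $N^2\les N$. By Sobolev's inequality $\int(1+r)^2|\phi_0||\phi_1|\,dx\les N^2$, so
\begin{equation}\label{V}
V=\sum_{l=0}^2S_l(x/r)\,r^{-1-l},\qquad S_l\text{ a spherical harmonic of degree $l$},\quad |S_l|\les N.
\end{equation}

\subsection{The solution and the commuted equations}
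By \cite{EM1,EM2}, temporal gauge data $(A,E,\phi_0,\phi_1)\in H^3\times H^2\times H^3\times H^2$ that satisfy Gauss's law have a unique global solution. It is continuous in time with values in this space, and it is smooth if the data lie in every $H^s$. Our data belong to this space once $A|_{t=0}$ is chosen divergence free with curl $B$, because $B\in H^2\cap L^{6/5}$.

For any complex function $f$ we have $\Box_AD_\mu f=D_\mu\Box_Af+2iF_{\nu\mu}D^\nu f-iJ_\mu f$. The Maxwell equations and $dF=0$ give
\begin{equation}\label{boxF}
\Box F_{\mu\nu}=\partial_\nu J_\mu-\partial_\mu J_\nu=|\phi|^2F_{\mu\nu}-2\Im(D_\mu\phi\,\overline{D_\nu\phi}).
\end{equation}
Consequently
\begin{equation}\label{commuted}
\begin{split}
|\Box_AD\phi|&\les(|F|+|\phi|^2)|D\phi|,\\
|\Box F|&\les|D\phi|^2+|\phi||D^2\phi|,\\
|\Box_AD^2\phi|&\les(|F|+|\phi|^2)|D^2\phi|+(|\nabla F|+|\phi||D\phi|)|D\phi|,\\
|\Box\nabla F|&\les|D\phi||D^2\phi|+|\phi||D^3\phi|.
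\end{split}
\end{equation}
The left sides of the second and fourth lines do not change if a free Maxwell field is subtracted from $F$.

Let $p_j=2\Re(\overline{D_0f}D_jf)$, so that $|p|\leq|Df|^2$. The energy identity reads
\begin{equation}\label{energy}
\partial_t|Df|^2-\Div p=-2\Re(\overline{D_0f}\,\Box_Af)-2\sum_jF_{0j}\Im(f\,\overline{D_jf}).
\end{equation}
We apply it componentwise to $\phi$, $D\phi$, $D^2\phi$, and with the trivial connection to $F$ and $\nabla F$.

We argue as if the solution were smooth. In general $A$ and $\phi$ are $C^1$, $F$ is continuous, and the five fields just listed are in $H^1_{\rm loc}$ with $\Box_Af\in L^2_{\rm loc}$. The linear inequalities of Lemmas \ref{weighted} and \ref{graph} extend to such $f$ by mollification, starting from $t=0$ or from almost every slice of a foliation. This is all we need.

\subsection{The initial data}
\begin{lemma}\label{initial}
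At $t=0$,
\[
\sum_{k\leq3}\int(1+r)^{2k+4+\delta}|D^k\phi|^2dx+\sum_{k\leq2}\int(1+r)^{2k+6+\delta}|\nabla^k\Fc|^2dx\les N^2.
\]
\end{lemma}
\begin{proof}
Terms with only spatial derivatives of $\phi_0$, $\phi_1$, $\Fc$ are controlled by \eqref{data}. Sobolev's inequality on the unit ball and on dyadic annuli then gives $|\phi|\les(1+r)^{-1}$ and $|D\phi|+|F|\les(1+r)^{-2}$. Commuting derivatives, and using the equations to remove time derivatives, we find
\begin{align*}
|D^2\phi|&\les|D_xD\phi|+|F||\phi|,& |\nabla\Fc|&\les|\nabla_x\Fc|+|\phi||D\phi|,\\
|D^3\phi|&\les|D_x^2D\phi|+|F||D\phi|+|\nabla F||\phi|,& |\nabla^2\Fc|&\les|\nabla_x^2\Fc|+|D\phi|^2+|\phi||D^2\phi|.
\end{align*}
Also $|\nabla F|\les|\nabla\Fc|+(1+r)^{-3}$. Inserting the pointwise bounds proves the claim for the first line, and then for the second.
\end{proof}

\subsection{The inversion}
If $\Phi$ is a map between open subsets of Minkowski space with $\Phi^*m=\Omega^2m$, $\Omega>0$, and $(A,\phi)$ solves \eqref{MKG}, then so does $(\Phi^*A,\Omega\,\Phi^*\phi)$; see \cite{CBC}. Free Maxwell fields are likewise preserved. Covariant differentiation commutes with pull-back, so the usual chain rule applies. In particular, set
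\[
\H[\phi,F]=\sum_{k\leq3}|D^k\phi|^2+\sum_{k\leq2}|\nabla^kF|^2.
\]
If $\Phi$ is injective on a set $U$, and if $\Omega^{-1}$ and the derivatives of $\Phi$ and $\Omega$ of order at most three are bounded there, then
\begin{equation}\label{chain}
\int_U\H[\Omega\,\Phi^*\phi,\Phi^*F]\leq C\int_{\Phi(U)}\H[\phi,F].
\end{equation}

For $z=(t,x)$ write $\langle z,z\rangle=r^2-t^2$ and $e_0=(1,0)$. The inversion $I(z)=z/\langle z,z\rangle$ is a conformal involution with $\Omega=|\langle z,z\rangle|^{-1}$. Given $T\geq0$, let
\[
I_T(z)=I(z+Te_0),\qquad u_*=u+T/2,\qquad v_*=v+T/2.
\]
The transformed solution is defined by $\widetilde\phi\circ I_T=4|u_*|v_*\phi$ and $I_T^*\widetilde A=A$. Any $2$-form $G$ is transformed by $I_T^*\widetilde G=G$.

\begin{lemma}\label{undo}
Let $t\geq0$ and $u_*\neq0$. With the transformed fields evaluated at $I_T(t,x)$,
\begin{gather*}
|u_*|v_*^3|\alpha(G)|+u_*^2v_*^2\big(|\rho(G)|+|\sigma(G)|\big)+|u_*|^3v_*|\alphab(G)|\les|\widetilde G|,\\
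|u_*|v_*|\phi|\les|\widetilde\phi|,\qquad u_*^2v_*^2|\slashed D\phi|\les|D\widetilde\phi|,\\
v_*^2|D_L(r\phi)|+u_*^2v_*|D_\Lb\phi|\les|u_*|^{-1}|D\widetilde\phi|+|\widetilde\phi|.
\end{gather*}
\end{lemma}
\begin{proof}
With $\omega=x/r$, the differential of $I_T$ sends $L$, $\Lb$, $e_a$ to
\[
\frac{(1,-\omega)}{4v_*^2},\qquad \frac{(1,\omega)}{4u_*^2},\qquad -\frac{e_a}{4u_*v_*}.
\]
This gives the first two lines, and also $|u_*|v_*^2|D_L(v_*\phi)|+u_*^2v_*|D_\Lb(u_*\phi)|\les|D\widetilde\phi|$. The last line follows from $r\leq2v_*$ and the identities
\[
D_L(r\phi)=\frac r{v_*}D_L(v_*\phi)+\frac{u_*}{v_*}\phi,\qquad u_*D_\Lb\phi=D_\Lb(u_*\phi)-\phi.\qedhere
\]
\end{proof}

\section{The analysis in the exterior region}

In this section all fields are transformed by $I=I_0$. We drop the tildes and use $(t,x)$ for the inverted coordinates. For $R\geq1$ the physical region $\{t\geq0,\ r-t\geq R\}$ becomes
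\[
W_R=\{0\leq t<r,\ t+r\leq1/R\}.
\]

\subsection{The charge and the data after inversion}
The inversion changes only the sign of $r^{-2}dt\wedge dr$. For $l=1,2$ it sends the potential $S_lr^{-1-l}dt$ to
\[
S_l\,r^{-1-l}\Lambda^{l-1}(\Lambda\,dt-t\,d\Lambda),\qquad\Lambda=r^2-t^2.
\]
The coefficients of this form are smooth for $r>0$, \emph{including across $t=r$}, and homogeneous of degree $l-1\geq0$. Hence, by \eqref{V},
\begin{equation}\label{coulomb}
|\nabla^kF[q_0]|\les Nr^{-2-k}\quad\text{in }W_1,\qquad k\leq2.
\end{equation}
Define
\[
X_k=r^{k-3}|D^k\phi|\quad(k\leq3),\qquad Y_k=r^{k-2}|\nabla^k\Fc|\quad(k\leq2).
\]
On $t=0$ the inversion is $x\mapsto x'=x/r^2$. Write $r'=1/r$ and mark the physical fields, evaluated at $x'$, with a prime. By homogeneity and the chain rule,
\[
X_k\les\sum_{j\leq k}(r')^{5+j}|D^j\phi'|,\qquad Y_k\les\sum_{j\leq k}(r')^{6+j}|\nabla^j\Fc'|,\qquad dx=(r')^{-6}dx'.
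\]
Lemma \ref{initial} therefore becomes
\begin{equation}\label{invdata}
\int_{\{t=0,\ r<1\}}r^{-\delta}\Big(\sum_{k\leq3}X_k^2+\sum_{k\leq2}Y_k^2\Big)dx\les N^2.
\end{equation}

\subsection{A weighted energy estimate}
For $0<\lambda\leq\frac12$, $0<\eta\leq\frac\lambda4$ and $0\leq\tau\leq\frac\lambda2$, consider the compact set
\[
\D=\{0\leq t\leq\tau,\ t+\eta\leq r\leq2\lambda-t\}\subset W_1,
\]
with time slices $\D_t$. Put
\[
\nm{g}^2=\sup_{t\leq\tau}\int_{\D_t}r^{-\delta}|g|^2dx+\int_\D r^{-1-\delta}|g|^2dxdt.
\]

\begin{lemma}\label{weighted}
Let $A$ be a connection with $|dA|\leq Mr^{-2}$ in $\D$, and let $j\in\{0,1,2\}$. For every $f$,
\[
\nm{r^{-j}Df}^2+\nm{r^{-j-1}f}^2\leq C\int_{\D_0}r^{-\delta-2j}\big(|Df|^2+r^{-2}|f|^2\big)dx+C\nm{r^{1-j}\Box_Af}^2,
\]
where $C$ depends only on $\delta$ and $M$.
\end{lemma}
\begin{proof}
Set
\[
b=\delta+2j,\qquad K=2b+\frac4b(M+1)^2,\qquad w=r^{-b}e^{-Kt/r},\qquad \mathbf e=|Df|^2+r^{-2}|f|^2.
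\]
By \eqref{energy} and Young's inequality,
\begin{align*}
\partial_t\mathbf e-\Div p&\leq2|Df|\big(|\Box_Af|+(M+1)r^{-2}|f|\big)\\
&\leq\frac1r\Big(\frac b2|Df|^2+\frac4b(M+1)^2r^{-2}|f|^2+\frac4br^2|\Box_Af|^2\Big).
\end{align*}
Since $0\leq t\leq r$ and $K\geq2b$, we have $|Kt/r-b|\leq K-b$. Hence
\[
\mathbf e\,\partial_tw-p\cdot\nabla_xw=-\frac wr\Big(K\mathbf e+\Big(\frac{Kt}r-b\Big)\,p\cdot\frac xr\Big)\leq-\frac wr\big(b|Df|^2+Kr^{-2}|f|^2\big).
\]
Together these give
\[
\partial_t(w\mathbf e)-\Div(wp)+\frac b2\,\frac{w\mathbf e}r\leq\frac4b\,wr|\Box_Af|^2.
\]
Integrate over the part of $\D$ below a given time. The two lateral boundaries are null and contribute with the good sign, because $|p|\leq\mathbf e$. Finally $e^{-K}\leq r^bw\leq1$.
\end{proof}

\subsection{The nonlinear estimates}
\begin{proposition}\label{exterior}
There is $R\geq2$, depending only on $\delta$ and on an upper bound for $N$, such that in $W_R$
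\begin{equation}\label{extpoint}
|\phi|\les Nr^{(3+\delta)/2},\qquad|D\phi|+|\Fc|\les Nr^{(1+\delta)/2}.
\end{equation}
Moreover $\int_{W_R\cap\{r\geq1/(6R)\}}\H[\phi,F]\,dxdt\les N^2$.
\end{proposition}
\begin{proof}
Until $\lambda$ is chosen, no constant depends on $\lambda$, $\eta$ or $\tau$. Suppose that
\begin{equation}\label{boot}
r|\phi|+r^2|D\phi|+r^2|\Fc|\leq1\quad\text{in }\D.
\end{equation}
By \eqref{coulomb} we then have $|F|\les r^{-2}$ and $|\nabla F|\les r^{-3}+|\nabla\Fc|$. Apply Lemma \ref{weighted} to the five fields in the following table. The third column comes from \eqref{commuted} and \eqref{boot}.
\[
\begin{array}{|c|c|c|c|}
\hline
f&j&\text{bound for }r^{1-j}|\Box_Af|&\text{quantities controlled}\\
\hline
\phi&2&0&X_0,\ X_1\\
D\phi&1&X_1&X_2\\
\Fc&1&X_1+X_2&Y_0,\ Y_1\\
D^2\phi&0&X_1+X_2+Y_1&X_3\\
\nabla\Fc&0&X_2+X_3&Y_2\\
\hline
\end{array}
\]
The source in each row is controlled by the rows above it, and the initial terms are bounded by \eqref{invdata}. Thus
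\begin{equation}\label{extenergy}
\sum_{k\leq3}\nm{X_k}+\sum_{k\leq2}\nm{Y_k}\les N.
\end{equation}

The outer radius of $\D_t$ is at least twice the inner one. So each point of $\D_t$ lies in an annulus $\{s\leq r\leq2s\}\subset\D_t$. Applying \eqref{annulus} there to $\phi$, $D\phi$ and $\Fc$, we obtain \eqref{extpoint} in $\D$. In particular the left side of \eqref{boot} is at most $CN\lambda^{5/2}$. Fix $\lambda$ so that this is at most $\frac12$. For $\tau=0$ the same bound follows directly from \eqref{invdata}. As the fields are continuous on the compact set $\D$, a continuity argument gives \eqref{boot} up to $\tau=\lambda/2$.

Let $\eta\to0$ and take $R=1/\lambda$. The sets $\D$ then exhaust a region containing $W_R$, which proves \eqref{extpoint}. The last assertion follows from \eqref{extenergy} and \eqref{coulomb}.
\end{proof}

\section{The analysis in the interior region}

\subsection{Large solutions in a finite cone}
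Let $\K=\{t\geq0,\ t+r<\ell\}$, with time slices $\B_t$.

\begin{proposition}\label{cone}
If $(A,\phi)$ solves \eqref{MKG} in $\K$ and $\int_{\B_0}\H[\phi,F]\,dx\leq n^2$, then
\[
\sup_\K\big(|\phi|+|D\phi|+|F|\big)^2+\int_\K\H[\phi,F]\,dxdt\leq Cn^2,
\]
where $C$ depends only on upper bounds for $\ell$, $\ell^{-1}$ and $n$.
\end{proposition}

In this subsection all constants depend only on these bounds. After decreasing $\ell$ slightly, we may assume that the solution is defined near the closure of $\K$.

The slices $\B_t$ shrink to a point, so we measure energy on graphs over the fixed ball $\B_0$. Let $\mathcal G_t$ be the set of $1$-Lipschitz functions $g$ on $\B_0$ with $0\leq g\leq\min(t,\ell-r)$. Write $f_g(x)=f(g(x),x)$ and $\Theta_jf=(D_jf)_g+\partial_jg\,(D_0f)_g$. Then
\begin{equation}\label{square}
|Df|_g^2+p_g\cdot\nabla_xg=|\Theta f|^2+(1-|\nabla_xg|^2)|D_0f|_g^2.
\end{equation}
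Define
\[
\E[f](t)=\sup_{g\in\mathcal G_t}\int_{\B_0}\big(|f|_g^2+|Df|_g^2+p_g\cdot\nabla_xg\big)dx.
\]

\begin{lemma}\label{graph}
For any connection, any $f$, any $g\in\mathcal G_t$ and any $x_0\in\B_0$,
\begin{gather}
\|\Theta f\|_{L^2(\B_0)}^2+\|f_g\|_{L^6(\B_0)}^2+\big\||x-x_0|^{-1}f_g\big\|_{L^2(\B_0)}^2\les\E[f](t),\label{g1}\\
\|Df\|_{L^2(\B_t)}^2+\|f\|_{L^6(\B_t)}^2\les\E[f](t),\qquad\|f\|_{L^\infty(\B_t)}^2\les\E[f](t)+\E[Df](t),\label{g2}\\
\E[f](t)\les\E[f](0)+\int_0^t\big\||\Box_Af|+|F||f|\big\|_{L^2(\B_s)}^2ds.\label{g3}
\end{gather}
\end{lemma}
\begin{proof}
We have $|\nabla_x|f_g||\leq|\Theta f|$. So \eqref{g1} follows from \eqref{square} and \eqref{sobolev}. Taking $g=\min(t,\ell-r)$ gives the first part of \eqref{g2}. Since also $|\nabla_x|f_g||\les|Df|_g$, the second part follows from $W^{1,6}(\B_0)\subset L^\infty$ and \eqref{g1} for $f$ and $Df$.

Since $g$ vanishes on $\partial\B_0$, the divergence theorem gives, for any function $\mathbf e$ and vector field $p$,
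\begin{equation}\label{stokes}
\int_{\B_0}(\mathbf e_g+p_g\cdot\nabla_xg)\,dx=\int_{\B_0}\mathbf e(0,x)\,dx+\int_{\{0\leq s\leq g(x)\}}(\partial_s\mathbf e-\Div p)\,dxds.
\end{equation}
Take $\mathbf e=|f|^2+|Df|^2$. By \eqref{energy} the last integrand is at most $2\mathbf e+(|\Box_Af|+|F||f|)^2$. As $\int_{\B_s}\mathbf e\,dx\leq\E[f](s)$, Gronwall's inequality yields \eqref{g3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cone}]
{\bf Step 1. The conserved energy.}
For $f=\phi$ the right side of \eqref{energy} is $-2\sum_jE_jJ_j$. On the other hand
\[
\partial_t(|E|^2+|B|^2)-\Div p'=2\sum_jE_jJ_j,\qquad p'_j=2\sum_kE_kF_{jk},\qquad|p'|\leq|E|^2+|B|^2.
\]
Add the two identities, apply \eqref{stokes}, and discard the nonnegative Maxwell flux. This bounds the integral of \eqref{square} by $Cn^2$. In particular $\|D\phi\|_{L^2(\B_t)}\les n$, and integrating $D_0\phi$ in time gives $\|\phi_g\|_{L^2}\les n$. Hence $\E[\phi]\les n^2$.

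\smallskip
{\bf Step 2. $L^\infty$ estimate of $F$.}
Let $\mu(t)=\sup_{\B_t}|F|$. By \eqref{commuted}, Step 1 and \eqref{g2},
\[
\big\||\Box_AD\phi|+|F||D\phi|\big\|_{L^2(\B_t)}\les\mu\|D\phi\|_{L^2}+\|\phi\|_{L^6}^2\|D\phi\|_{L^6}\les\mu+\E[D\phi]^{1/2}.
\]
So \eqref{g3} gives
\begin{equation}\label{gr1}
\E[D\phi](t)\les n^2+\int_0^t\big(\mu^2+\E[D\phi]\big)ds.
\end{equation}
Let $F^{\rm lin}$ solve $\Box F^{\rm lin}=0$ with the same Cauchy data as $F$. Lemma \ref{graph}, with the trivial connection, shows that $|F^{\rm lin}|\les n$. For $(t,x_0)\in\K$ put $g=\max(t-|x-x_0|,0)\in\mathcal G_t$. Kirchhoff's formula is
\[
F(t,x_0)=F^{\rm lin}(t,x_0)-\frac1{4\pi}\int_{|x-x_0|<t}\frac{(\Box F)_g}{|x-x_0|}\,dx.
\]
On the graph of $g$ we have
\[
D_\mu\phi\,dx^\mu=\Theta_j\phi\,dx^j+D_0\phi\,(dt-dg).
\]
The last term in \eqref{boxF} is antisymmetric, so it contains no $|D_0\phi|^2$. Hence
\[
|\Box F|_g\les|\Theta\phi||D\phi|_g+|\phi|_g^2|F|_g.
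\]
By Cauchy-Schwarz and polar coordinates about $x_0$,
\[
|F(t,x_0)|\les n+\|\Theta\phi\|_{L^2}\big\||x-x_0|^{-1}(D\phi)_g\big\|_{L^2}+\|\phi_g\|_{L^4}^2\Big(\int_0^t\mu^2ds\Big)^{1/2}.
\]
Using \eqref{g1} for $\phi$ and for $D\phi$, we conclude that
\begin{equation}\label{gr2}
\mu(t)^2\les n^2+\E[D\phi](t)+\int_0^t\mu^2ds.
\end{equation}
By \eqref{gr1}, \eqref{gr2} and Gronwall's inequality, $\mu^2+\E[D\phi]\les n^2$. Then $|\phi|\les n$ by \eqref{g2}.

\smallskip
{\bf Step 3. Higher derivatives.}
We use the last three lines of \eqref{commuted} in turn, with norms taken on $\B_t$. First,
\[
\|\Box F\|_{L^2}\les\|D\phi\|_{L^4}^2+\|\phi\|_{L^\infty}\|D^2\phi\|_{L^2}\les n,
\]
so $\E[F]\les n^2$ by \eqref{g3}. In particular $\|\nabla F\|_{L^2}\les n$. Next, by \eqref{g2},
\[
\big\||\Box_AD^2\phi|+|F||D^2\phi|\big\|_{L^2}\les n+\|D\phi\|_{L^\infty}\les n+\E[D^2\phi]^{1/2}.
\]
Now \eqref{g3} and Gronwall's inequality give $\E[D^2\phi]\les n^2$, whence $|D\phi|\les n$. Finally $\|\Box\nabla F\|_{L^2}\les n$, so $\E[\nabla F]\les n^2$. The five energies together control $\int_{\B_t}\H\,dx$.
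\end{proof}

\subsection{Proof of the main theorem}
We return to the physical coordinates $z=(t,x)$, with $R$ fixed by Proposition \ref{exterior}. Put $T=6R$ and
\[
\Sigma_a=\big\{t=a-T+\sqrt{a^2+r^2}\big\},\qquad 3R\leq a\leq4R.
\]
These hyperboloids lie in $\{t\geq0,\ r-t<3R\}$, on or below $\Sigma_{4R}$. If a point on or below $\Sigma_{4R}$ has $r-t<R$, then $r+R<\sqrt{16R^2+r^2}$. This forces $r<\frac{15}2R$ and $t<\frac{13}2R$. So the part of $\{t\geq0\}$ on or below $\Sigma_{4R}$ is covered by
\[
\mathcal U_1=\{t\geq0,\ r-t\geq R\}\quad\text{and}\quad\mathcal U_2=\{t\geq0,\ t+r<14R\}.
\]

\smallskip
{\bf Step 1. The regions $\mathcal U_1$ and $\mathcal U_2$.}
In $\mathcal U_1$ we have $|u|\approx u_+$ and $v\approx v_+$, and $I(z)\in W_R$ has radius at most $1/(2|u|)$. Hence \eqref{extpoint} and Lemma \ref{undo}, with no time translation and $G=\Fc$, give \eqref{peel1} and \eqref{peel2} with an extra factor $u_+^{-(1+\delta)/2}$.

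In $\mathcal U_2$ all weights are comparable to $1$. Lemma \ref{initial}, \eqref{V} and Proposition \ref{cone} give \eqref{peel1} and \eqref{peel2} there, as well as $\int_{\mathcal U_2}\H[\phi,F]\les N^2$. No term with $\kappa$ is needed in either region.

\smallskip
{\bf Step 2. The choice of a hyperboloid.}
Let $y=(y^0,\vec y\,)=I_T(z)$, and let $(\widehat A,\widehat\phi)$ be the solution transformed by $I_T$. It is defined in the backward cone $\{|\vec y\,|<-y^0\}$. On $\Sigma_a$ we have $(t+T)^2-r^2=2a(t+T)$. So $\Sigma_a$ is mapped onto the slice $y^0=-1/(2a)$ of this cone, and its future onto the part of the cone above that slice. The hyperboloids fill the bounded slab
\[
\mathcal S=\Big\{|\vec y\,|<-y^0,\ -\frac1{6R}\leq y^0\leq-\frac1{8R}\Big\}.
\]
We claim that
\begin{equation}\label{slab}
\int_{\mathcal S}\H[\widehat\phi,\widehat F]\,dy\les N^2.
\end{equation}
On $\mathcal S\cap I_T(\mathcal U_2)$ we have $|\langle y,y\rangle|^{-1}=2a(t+T)\approx1$. So \eqref{chain} applies to $\Phi=I_T^{-1}$, and Step 1 bounds this part of the integral.

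On $\mathcal S\cap I_T(\mathcal U_1)$ we compare with the exterior chart. The transition map is
\[
\Phi(y)=I\big(I(y)-Te_0\big)=\frac{y-T\langle y,y\rangle e_0}{d(y)},\qquad d(y)=1+2Ty^0-T^2\langle y,y\rangle,
\]
and its conformal factor is $|d|^{-1}$. Since $d=\langle z,z\rangle\langle y,y\rangle$ and $R\leq r-t\leq3R$,
\[
|d|=\frac{r-t}{T-(r-t)}\cdot\frac{r+t}{r+t+T}\in\Big[\frac1{35},1\Big].
\]
So \eqref{chain} applies again. The point $\Phi(y)=I(z)$ lies in $W_R$ and has radius $r/(r^2-t^2)\geq1/(6R)$. Proposition \ref{exterior} now completes the proof of \eqref{slab}.

By Fubini's theorem, the integral of $\H[\widehat\phi,\widehat F]$ over some slice of $\mathcal S$ is $\les N^2$. Proposition \ref{cone}, started from that slice, gives
\begin{equation}\label{hatbound}
|\widehat\phi|+|D\widehat\phi|+|\widehat F|\les N
\end{equation}
on the image of the future of $\Sigma_{4R}$.

\smallskip
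{\bf Step 3. The future of $\Sigma_{4R}$.}
Here $u\geq-R$, so $u_*=u+3R\approx u_+$ and $v_*=v+3R\approx v_+$. Lemma \ref{undo} and \eqref{hatbound} give \eqref{peel1} with $F$ in place of $\Fc$. The two forms differ only where $-R\leq u\leq-\frac12$. There $u_+\approx1$ and $r\approx v_+$. By \eqref{V} the components of $F[q_0]$ satisfy $|\alpha|+|\alphab|\les Nr^{-3}$, $|\rho|\les Nr^{-2}$ and $\sigma=0$. This proves \eqref{peel1}.

By \eqref{hatbound}, $|\widehat\phi|$ is Lipschitz on a convex cone with vertex $y=0$, with constant $\les N$. It therefore has a limit $\kappa\les N$ at the vertex. On the axis $|\widehat\phi|=(t+T)^2|\phi(t,0)|$, so this is the limit in the theorem. Since $|y^0|+|\vec y\,|=1/(2u_*)$,
\[
|\widehat\phi|\les\kappa+Nu_+^{-1}.
\]
The last line of Lemma \ref{undo} now gives \eqref{peel2}. Indeed, where $t\leq r$ we have $u_+\approx1$, so that $\kappa\les Nu_+^{-1}$ there. This proves Theorem \ref{main}.\qed

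\section{A solution with a nonzero tail}

We prove Proposition \ref{tail}. Choose real $h_1,h_2\in C_c^\infty((-1,1))$ with $h_2\not\equiv0$ and $h_1=1$ near the support of $h_2$. Then $h=h_1+ih_2$ satisfies $\Im(h\overline{h'})=-h_2'$. Put
\[
\psi_1=h(v)-h(u),\qquad Q_1=h_2(u)-h_2(v)-\Im\big(h(u)\overline{h(v)}\big).
\]
Both functions are odd in $r$. Differentiation gives $LQ_1=\Im(\psi_1\overline{L\psi_1})$ and $\partial_rQ_1=\Im(\psi_1\overline{\partial_t\psi_1})$. For small $\varepsilon>0$ prescribe at $t=0$
\[
A=0,\qquad\phi_0=\varepsilon\psi_1/r,\qquad\phi_1=\varepsilon\partial_t\psi_1/r,\qquad E=\varepsilon^2Q_1x/r^3.
\]
These data are smooth, admissible and supported in $\{r\leq2\}$. They are radial and have zero charge, so $V=0$ and $N\les\varepsilon$. Below, constants may depend on $h$ but not on $\varepsilon$.

By uniqueness the solution is spherically symmetric, and $F=\rho\,dt\wedge dr$. For $\psi=r\phi$ and $Q=r^2\rho$, the system \eqref{MKG} gives
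\begin{equation}\label{radial}
D_\Lb D_L\psi=i\rho\psi,\qquad LQ=\Im(\psi\overline{D_L\psi}).
\end{equation}
Each outgoing ray begins at $v=|u|$, either on the axis or on $\{t=0\}$. At that point $\psi=\varepsilon\psi_1$ and $Q=\varepsilon^2Q_1$. The latter vanishes unless $-1<u<0$, and is $O(\varepsilon^2r^2)$.

Theorem \ref{main} gives $|\psi|\les\varepsilon ru_+^{-1}v_+^{-1}$ and $|D_L\psi|\les\varepsilon v_+^{-2}$. Note that $v_+\approx u_++r$ and
\[
\int_0^r\frac{s\,ds}{(u_++s)^3}=\frac{r^2}{2u_+(u_++r)^2}.
\]
Integrating the second equation of \eqref{radial} along outgoing rays therefore yields
\begin{equation}\label{rhosmall}
|\rho|\les\varepsilon^2u_+^{-2}v_+^{-2}.
\end{equation}

Pass to the gauge in which $A_\Lb=0$ everywhere and $A_L=0$ at $t=0$; this leaves the data unchanged. Then $\Lb A_L=2\rho$, so $A_L=O(\varepsilon^2v_+^{-2})$. The first equation of \eqref{radial} integrates to
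\begin{equation}\label{NP}
D_L\psi(u,v)=\varepsilon h'(v)+i\int_{-v}^u(\rho\psi)(u',v)\,du'.
\end{equation}
Thus both $D_L\psi$ and $L\psi$ equal $\varepsilon h'(v)+O(\varepsilon^3v_+^{-2})$. Integrating along outgoing rays, first for $\psi$ and then for $Q$, we get
\[
\psi=\varepsilon\psi_1+O(\varepsilon^3),\qquad Q=\varepsilon^2Q_1+O(\varepsilon^4).
\]

On the axis $D_L\psi=\phi$. So for $t=2v>4$, \eqref{NP} reads
\[
t^2\phi(t,0)=4i\int_{-v}^vv^2(\rho\psi)(u,v)\,du.
\]
For $|u|\geq1$ we have $\psi_1=0$, and by \eqref{rhosmall} the integrand is $O(\varepsilon^5u_+^{-2})$. For $|u|\leq1$ it equals $-\varepsilon^3(v/r)^2h_2(u)h(u)+O(\varepsilon^5)$. Letting $t\to\infty$,
\[
\kappa=4\varepsilon^3\Big|\int h_2h\,du\Big|+O(\varepsilon^5)\geq4\varepsilon^3\int h_2^2\,du-O(\varepsilon^5).
\]
This is positive for small $\varepsilon$.\qed

\appendix
\section{Tool kit}

On a ball or an annulus $U\subset\mathbb{R}^3$, the inequalities of Sobolev, Hardy and Morrey state that
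\begin{equation}\label{sobolev}
\|\varphi\|_{L^6(U)}+\big\||x-x_0|^{-1}\varphi\big\|_{L^2(U)}\leq C_U\|\varphi\|_{H^1(U)},\qquad\|\varphi\|_{L^\infty(U)}\leq C_U\|\varphi\|_{W^{1,6}(U)},
\end{equation}
uniformly in $x_0$. Since $\partial_j|f|^2=2\Re(\overline fD_jf)$, we have $|\nabla_x|f||\leq|D_xf|$. So \eqref{sobolev} holds with covariant derivatives, with constants independent of the connection. Applying it to $|f|$ and $|D_xf|$ and rescaling gives, for $U_s=\{s\leq r\leq2s\}$,
\begin{equation}\label{annulus}
\|f\|_{L^\infty(U_s)}\leq C\sum_{k\leq2}s^{k-3/2}\|D_x^kf\|_{L^2(U_s)}.
\end{equation}

\end{document}
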